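# Berry–Esseen bounds with two sharp dependence exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stationary functions of independent variables, the best known Berry–Esseen theorems give the rate $n^{-1/2}$ when the $L^3$ physical dependence coefficients are summable with weight $l^{1/2}$. We show that this weight is needed only in $L^2$, and that the weight $l^{1/6}$ suffices in $L^3$. Neither exponent can be lowered. We prove the bound in nonuniform form, with the corresponding sharp pair of exponents, for every moment order $p>2$. We also prove a version for the coefficients that resample the whole past.

## 1. Introduction and results

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be independent random elements. Let each $X_k$ be a centered real function of $(\varepsilon_i)$, where the function may depend on $k$. The sequence is *causal* if $X_k$ depends only on the $\varepsilon_i$ with $i\le k$.

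Write $U^{(i)}$ for the variable $U$ with $\varepsilon_i$ replaced by an independent copy. Write $X_k^{(l,*)}$ for $X_k$ with all $\varepsilon_i$, $i\le k-l$, so replaced. Following [W, J23], put
$$\vartheta'_l(q)=\sup_{|k-i|=l}\|X_k-X_k^{(i)}\|_q,\qquad \vartheta^*_l(q)=\sup_k\|X_k-X_k^{(l,*)}\|_q .$$
Throughout,
$$p>2,\qquad \alpha=\tfrac12\min(p,3)-1\in(0,\tfrac12].$$
For stationary $(X_k)$ let $S_n=X_1+\dots+X_n$, let $s^2=\lim ES_n^2/n$, and put
$$\Delta_n(x)=|P(S_n\le xs\sqrt n)-\Phi(x)|,\qquad \Delta_n=\sup_x\Delta_n(x).$$

### Previous results

Assume $X_0\in L^p$ and $s>0$.

* Jirak [J23], refining [J16], proved $\Delta_n=O(n^{-\alpha})$ for causal sequences. He assumed both $\sum l^{a}\vartheta^*_l(p)<\infty$ for some $a>0$ and $\sum l^{b}\vartheta'_l(p)<\infty$ for some $b>\frac12+\frac\alpha p$.
* Jirak [J26, Theorems 2.1–2.3] removed causality and reached the exponent $1/2$. If $\sum_l l^{1/2}\sup_{j\ge l}\vartheta'_j(p)<\infty$ with $p=3$, the rate is $n^{-1/2}$ in the Kolmogorov and Wasserstein distances. If this holds with $p>3$, then $\Delta_n(x)\le Cn^{-1/2}(1+|x|)^{-p}$.
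* Jirak and Wu [JW, Theorem D.1] proved $\Delta_n(x)\le Cn^{-1/2}(1+|x|)^{-3}$ under $\sum l^{1/2}\vartheta'_l(3)<\infty$, also without causality.

The counterexamples in [J23, J26] show that the exponent $1/2$ cannot be lowered in all norms at once. They leave open in which norm it is needed.

### New results

**Theorem 1.** Let $(X_k)$ be centered and stationary with $X_0\in L^p$. Assume one of the following.

**(a)** $\displaystyle\sum_{l\ge1} l^{\alpha}\vartheta'_l(2)<\infty$ and $\displaystyle\sum_{l\ge1} l^{\alpha/p}\vartheta'_l(p)<\infty$.

**(b)** The sequence is causal, $\displaystyle\sum_{l\ge1} l^{\alpha-1/2}\vartheta^*_l(r)<\infty$ for some $r>1$, and $\displaystyle\sum_{l\ge1} l^{\alpha/p-1/2}\vartheta^*_l(p)<\infty$.

Then $s^2$ exists. If $s>0$, there is a constant $C$ such that
$$\Delta_n(x)\le C\,n^{-\alpha}(1+|x|)^{-p}\qquad(n\ge1,\ x\in\mathbb R).\tag{1}$$
For large $n$ the same holds with $\|S_n\|_2$ in place of $s\sqrt n$.

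For $p=3$, condition (a) reads
$$\sum l^{1/2}\vartheta'_l(2)<\infty,\qquad \sum l^{1/6}\vartheta'_l(3)<\infty .$$
Part (a) contains all the bounds listed above; the Wasserstein bound follows by integrating (1). It lowers the $L^p$ exponent from $1/2$ to $1/(2p)$ when $p\ge3$. When $p<3$, it lowers the exponent of [J23] from above $1-1/p$ to $1/2-1/p$. Section 6 gives processes that satisfy (a) but none of the earlier conditions.

Part (b) shows that the first hypothesis of [J23] suffices on its own, even with $a=0$.

All four exponents in Theorem 1 are optimal.

**Theorem 2.** There are centered stationary causal sequences with $X_0\in L^p$ and $s>0$ that have the following properties.

**(i)** Given $a<\alpha$: the series $\sum l^a\vartheta'_l(q)$ and $\sum l^{a-1/2}\vartheta^*_l(q)$ converge for all finite $q$, but $n^\alpha\Delta_n\to\infty$.

**(ii)** Given $b<\alpha/p$ and $a<\infty$: we have $\vartheta'_l(2)+\vartheta^*_l(2)=O(l^{-a})$, and the series $\sum l^b\vartheta'_l(p)$ and $\sum l^{b-1/2}\vartheta^*_l(p)$ converge, but (1) fails. If $p\le3$, then even $\limsup n^\alpha\Delta_n=\infty$. Both failures persist under the normalisation $\|S_n\|_2$.

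Part (i) is the example of [J23], and part (ii) is new. Thus, for $a\ge b$, the conditions $\sum l^a\vartheta'_l(2)<\infty$ and $\sum l^b\vartheta'_l(p)<\infty$ guarantee (1) **if and only if $a\ge\alpha$ and $b\ge\alpha/p$**. For $p\le3$ the same criterion holds for the uniform bound.

### Consequences

In each of the following cases, (1) holds with $p=3$ provided $s>0$.

1. *Four moments.* Suppose $X_0\in L^4$, $\sum l^{1/2}\vartheta'_l(2)<\infty$ and $\sum\vartheta'_l(4)<\infty$. Then (a) follows from $\vartheta'_l(3)\le\vartheta'_l(2)^{1/3}\vartheta'_l(4)^{2/3}$ and Hölder's inequality.

2. *Bounded causal sequences.* Suppose $\vartheta^*_l(1)=O(l^{-a})$ with $a>2$. Then $\vartheta^*_l(q)=O(l^{-a/q})$, so (b) holds with $r=2$. The same interpolation verifies the condition of [JW] only for $a>9/2$.

3. *The doubling map.* Let $X_k=f(2^kU)$, where $U$ is uniform on $[0,1]$ and $f\in L^3$ is centered and 1-periodic. Let $w_q$ be the $L^q$ modulus of continuity of $f$. After time reversal the sequence is causal in the binary digits, and $\vartheta_l^*(q)\le2w_q(2^{-l})$. So it suffices that, for some $r>1$,
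$$\int_0^{1/2}\frac{w_r(t)}t\,dt<\infty,\qquad\int_0^{1/2}\frac{w_3(t)}{t\,|\log t|^{1/3}}\,dt<\infty .$$
In particular the Dini condition on $w_3$ is enough. The earlier theorems require $w_3(t)/t$ to be integrable against $|\log t|^{b}$ with $b>2/3$ [J23], or with $b=1/2$ [J26].

### Method and credit

We use a dyadic decomposition into finite windows, as in [LXW, J26]. Smooth test functions are handled by a dyadic recursion for Zolotarev's ideal metric; compare [DMR]. The recursion in Lemma 7 is adapted from [J26, JW] and goes back to Ul'yanov and Senatov. Section 4 uses an inductive Lindeberg scheme in the tradition of Bergström, Bolthausen [B] and Rio [R]. Section 5 uses the observation from [J26] that boundary errors depend little on distant innovations. The exponent $1/2-1/p$ is known as the threshold in Nagaev's inequality under dependence [WW].

The main new steps are Lemma 5, which separates the roles of the two norms, and Proposition 8, which decouples a block using only $L^r$ control of its boundary term.

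## 2. A multiscale theorem

Intervals are sets of integers, and $\mathbb D=\{1,2,4,\dots\}$. For $B\subset\mathbb Z$ let $\mathcal F_B=\sigma(\varepsilon_i:i\in B)$ and $E_B=E[\,\cdot\mid\mathcal F_B]$. By independence, $E_BE_{B'}=E_{B\cap B'}$. Fix $1<r\le2$ and put $r'=r/(r-1)$.

Let $c_m\ge0$, $m\in\mathbb D$, satisfy $\sum c_m\le A$. Call an array $(Y_{m,k})_{m\in\mathbb D,\,k\in\mathbb Z}$ *admissible* if each $Y_{m,k}$ is centered and $\mathcal F_{(k-m,k]}$-measurable, and the sums $S_I^m=\sum_{k\in I}Y_{m,k}$ satisfy
$$\|S^m_I\|_r\le c_m m^{-\alpha}|I|^{1/2},\qquad \|S^m_I\|_p\le c_m m^{-\alpha/p}|I|^{1/2}\tag{2}$$
for all intervals with $|I|\le m$. In Sections 2–4 we write $S_I=\sum_mS_I^m$, $S_n=S_{(0,n]}$, $v(I)=ES_I^2$ and $v_n=ES_n^2$. No stationarity is assumed.

**Theorem 3.** Suppose an admissible array satisfies $v(I)\ge\kappa|I|$ for all intervals $I\subset(0,n^*]$ with $|I|\ge n_0$, where $\kappa>0$. Then for $n_0\le n\le n^*$ and all $x$,
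$$|P(S_n\le x\sqrt{v_n})-\Phi(x)|\le Cn^{-\alpha}(1+|x|)^{-p},$$
where $C$ depends only on $p,r,A,\kappa,n_0$.

In Sections 2–4, the constants $c,C$ and those in $\lesssim$ and $\asymp$ depend only on these five parameters. The exponent $\eta>0$ depends only on $p,r$ and may be decreased from line to line. We write $G(U)$ for a centered normal variable of variance $EU^2$, independent of everything else. Put
$$\beta=\frac12-\frac\alpha p,\qquad \gamma_N=\sum_{m\in\mathbb D}c_m\min\Big(\frac mN,\frac Nm\Big)^{\alpha/6}.$$
Then $\sum_{N\in\mathbb D}\gamma_N\lesssim1$. Also $\beta\ge1/p$, with equality for $p\le3$.

If $v\asymp v'\asymp n$, $|v-v'|\lesssim n^{1-\alpha}$ and $|y|\lesssim n^{1/2-\alpha}$, the mean value theorem gives
$$|\Phi((x-y)/\sqrt v)-\Phi(x/\sqrt{v'})|\lesssim n^{-\alpha}e^{-cx^2/n}.\tag{3}$$

### Boundary terms

For $I=(a,b]$ put $T_I=E_IS_I$ and $R_I=S_I-T_I$. The array $(E_IY_{m,k})$ is admissible with the same constants, and its sum over $I$ is $T_I$. So any bound for $S_I$ that uses only admissibility also holds for $T_I$.

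We have $R_I=\sum_mR_I^m$, where $R_I^m=(1-E_I)S^m_{I\cap(a,a+m]}$. The variable $R_I^m$ is centered and $\mathcal F_{(a-m,a+m]}$-measurable, and
$$\|R_I^m\|_r\le2c_mm^{-\alpha}(m\wedge|I|)^{1/2},\qquad\|R_I^m\|_p\le2c_mm^{-\alpha/p}(m\wedge|I|)^{1/2}.\tag{4}$$
Hence
$$\|R_I\|_r\lesssim|I|^{1/2-\alpha},\qquad\sum_m\|R_I^m\|_p\lesssim|I|^\beta.\tag{5}$$

### Size

Say that $U$ has *size $N$* if $U=U'+U''$, where $\|U'\|_q\le Cq\sqrt N$ for all $q\ge1$ and $\|U''\|_p\le CN^\beta$. This property is preserved by conditional expectations, absolute values, and sums of boundedly many terms. It implies
$$\|U\|_p\lesssim\sqrt N,\qquad P(|U|\ge z\sqrt N)\lesssim e^{-cz}+N^{-\alpha}z^{-p}\quad(z>0).\tag{6}$$

**Lemma 4.** $S_I$ has size $|I|$. Hence so do $T_I$ and $R_I$.

*Proof.* For $m>|I|$ we have $\|S_I^m\|_p\le c_m|I|^\beta$, and we put $S_I^m$ into $U''$.

For $m\le|I|$, cut $I$ into consecutive blocks of length $m$, the last possibly shorter. Treat the odd and even blocks separately. Each family gives at most $L=|I|/m$ independent centered sums $\xi_i$, with $\|\xi_i\|_p\le b:=c_mm^\beta$. Put $\tau=L^{1/p}b$. Let $\xi_i'$ and $\xi_i''$ be the centered versions of $\xi_i1_{|\xi_i|\le\tau}$ and $\xi_i1_{|\xi_i|>\tau}$. The inequalities of Bernstein and Rosenthal give, respectively,
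$$\Big\|\sum\xi_i'\Big\|_q\le Cq(\sqrt L\,b+\tau)\le Cq\,c_m|I|^{1/2},$$
$$\Big\|\sum\xi_i''\Big\|_p\lesssim(Lb^p\tau^{2-p})^{1/2}+L^{1/p}b=2\tau\le2c_m|I|^\beta .$$
Now sum over $m$. ∎

## 3. Smooth test functions

This section does not use the variance lower bound.

**Lemma 5.** Let $I_0=(a',a]$, which may be empty, and $I=(a,b]$ have lengths at most $N\in\mathbb D$. If $f\in C^2$ and $|f''(y)|\le(\sqrt N+|y|)^{2\alpha}$, then
$$|Ef(S_{I_0}+S_I)-Ef(S_{I_0}+T_I)|\lesssim N\gamma_N .$$

*Proof.* If $p>3$, interpolation between $L^1$ and $L^p$ shows that (2) also holds with $p=3$, and $\alpha$ does not change. So assume $p\le3$. Then $2\alpha=p-2$ and $\beta=1/p$.

Let $K=I_0\cup I$ and $W_m=S_K-\sum_{m'\ge m}R_I^{m'}$. Then $W_1=S_{I_0}+T_I$, $W_{2m}=W_m+R_I^m$, and $W_m\to S_K$ in $L^p$.

Fix $m$, and let $\Lambda=(a-m,a+m]$ and $V=E_{\Lambda^c}S_K$. Since $R_I^m$ is centered and independent of $V$, we have $E[R_I^mf'(V)]=0$. Therefore
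$$|Ef(W_{2m})-Ef(W_m)|\le\int_0^1E\big[|R_I^m|\,|A_u|\,B_u^{p-2}\big]\,du,\tag{7}$$
where $A_u=W_m+uR_I^m-V$ and $B_u=\sqrt N+|V|+|A_u|$.

Let $K_-$ and $K_+$ be the parts of $K$ to the left and right of $\Lambda$. Both $S_{K_-}$ and $T_{K_+}$ are $\mathcal F_{\Lambda^c}$-measurable, so
$$S_K-V=(1-E_{\Lambda^c})(S_{K\cap\Lambda}+R_{K_+}).$$
Put $q=(p-1)r'$. By Lemma 4 and (5), $A_u=A'+A''$ with $\|A'\|_q\lesssim(m\wedge N)^{1/2}$ and $\|A''\|_p\lesssim N^{1/p}$. Moreover $B_u$ has size $N$. Let $\theta=\min(m/N,N/m)$. Hölder's inequality and (4) give
$$E|R_I^m||A_u|^{p-1}\lesssim\|R_I^m\|_r(m\wedge N)^{\frac{p-1}2}+\|R_I^m\|_pN^{\frac{p-1}p}\lesssim c_mN\theta^{\alpha/p},$$
$$E|R_I^m|B_u^{p-1}\lesssim\|R_I^m\|_rN^{\frac{p-1}2}+\|R_I^m\|_pN^{\frac{p-1}p}\lesssim c_mN .$$
By Hölder's inequality for the measure $|R_I^m|\,dP$, the right side of (7) is
$$\lesssim c_mN\theta^{\alpha/(p(p-1))}\le c_mN\theta^{\alpha/6}.$$
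Sum over $m$. ∎

Taking $f(y)=N^\alpha y^2/2$, and using the independence of $S_{I_0}$ and $T_I$, gives
$$|v(I_0\cup I)-v(I_0)-ET_I^2|\lesssim N^{1-\alpha}\gamma_N .\tag{8}$$
This also applies with $I_0=\emptyset$. So for all adjacent intervals,
$$|v(I)-ET_I^2|\lesssim|I|^{1-\alpha},\qquad|v(I_0\cup I)-v(I_0)-v(I)|\lesssim|I_0\cup I|^{1-\alpha}.\tag{9}$$

Let $[f]=\sup_{y\ne y'}|f''(y)-f''(y')|/|y-y'|^{2\alpha}$. Note that $|f''|\le B/\ell$ and $|f'''|\le B/\ell^{3/2}$ together imply $[f]\le2B\ell^{-1-\alpha}$.

**Lemma 6.** $|Ef(S_I)-Ef(G(S_I))|\lesssim[f]\,|I|$. The same holds for $T_I$.

*Proof.* Let $\zeta_N$ be the supremum of the left side over $[f]\le1$, over $|I|\le N$, and over all arrays admissible with the constants $(c_m)$. The first two moments match, so we may assume $f(0)=f'(0)=f''(0)=0$. Then $|f''(y)|\le|y|^{2\alpha}$, and $\zeta_1\lesssim1$.

Split an interval $K$ with $|K|\le2N$ into $I_0$ and $I$ as in Lemma 5, and put $W=S_{I_0}+T_I$. We make three comparisons.

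* Lemma 5 gives $|Ef(S_K)-Ef(W)|\lesssim N\gamma_N$.
* Replacing the two independent summands one at a time gives $|Ef(W)-Ef(G(W))|\le2\zeta_N$.
* For standard normal $Z$ we have $\frac d{dv}Ef(\sqrt vZ)=\frac12Ef''(\sqrt vZ)=O(v^\alpha)$. So (8) gives $|Ef(G(W))-Ef(G(S_K))|\lesssim N\gamma_N$.

Thus $\zeta_{2N}/(2N)\le\zeta_N/N+C\gamma_N$. Since $\sum\gamma_N\lesssim1$, we get $\zeta_N\lesssim N$. ∎

**Lemma 7.** Let $|I|\le n$, $U\in\{S_I,T_I\}$ and $b_1n\le v\le b_2n$, where $b_1>0$. Then, with a constant that also depends on $b_1,b_2$,
$$\Big|E\Phi\Big(\frac{x-U}{\sqrt v}\Big)-E\Phi\Big(\frac{x-G(U)}{\sqrt v}\Big)\Big|\lesssim n^{-\alpha}\Big(\frac{|I|}n\Big)^{1/2}\Big(1+\frac{|x|}{\sqrt n}\Big)^{-p}.$$

*Proof.* It suffices to treat $U=S_I$. Put $N=|I|$. Let $\xi_I$ be an independent centered normal variable of variance $b_1N/2$, and set
$$\delta(x)=P(S_I+\xi_I\le x)-P(G(S_I)+\xi_I\le x).$$
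We first prove
$$|\delta(x)|\lesssim N^{-\alpha}(1+|x|/\sqrt N)^{-p}.\tag{10}$$

Lemma 6 gives $|\delta|\lesssim N^{-\alpha}$. By symmetry it remains to treat $x=z\sqrt N$ with $z\ge1$. If $N<10$ or $z\ge\log^2N$, then (10) follows from (6).

Suppose now that $N\ge10$ and $1\le z<\log^2N$. In this range, (6) shows that every variable $V$ of size $N$ satisfies
$$P(|V|>x/10)\lesssim z^{-(p+1)r'}.$$
Split $I$ into consecutive intervals $I_0,I_1$ of lengths $N_0,N_1\le0.55N$, and put $W=S_{I_0}+T_{I_1}$.

The function $y\mapsto P(y+\xi_I\le x)$ has derivative $O(N^{-1/2})$ everywhere, and $O(N^{-1/2}z^{-p-1})$ for $|y|\le x/10$. So, by (5), replacing $S_I$ by $W$ costs
$$\lesssim N^{-1/2}\|R_{I_1}\|_r\Big(z^{-p-1}+P(|S_I|+|W|>x/10)^{1/r'}\Big)\lesssim N^{-\alpha}z^{-p-1}.$$
By (3) and (8), the same bound holds for replacing $G(S_I)$ by $G(W)$. Hence
$$\delta(x)=E\delta_0(x-V_0)+E\delta_1(x-V_1)+O(N^{-\alpha}z^{-p-1}).$$
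Here $\delta_0,\delta_1$ are the functions $\delta$ belonging to $S_{I_0}$ and $T_{I_1}$, while $V_0=T_{I_1}+\xi_{I_1}$ and $V_1=G(S_{I_0})+\xi_{I_0}$.

The events $|V_i|>x/10$ contribute $O(N^{-\alpha}z^{-p-1})$. On their complements, $x-V_i\ge1.2z\sqrt{N_i}$. Also
$$E\big[(x-V_i)^{-p};\,|V_i|\le x/10\big]\le(1+C/z)\,x^{-p}.$$

Fix $N^*$. Let $D(z)$ be the supremum of $|x|^p|I|^{\alpha-p/2}|\delta(x)|$ over admissible arrays, $|I|\le N^*$ and $|x|\ge z\sqrt{|I|}$. Since $p/2-\alpha\ge1$, we have $N_0^{p/2-\alpha}+N_1^{p/2-\alpha}\le N^{p/2-\alpha}$. We have therefore shown that
$$D(z)\le\max\{C,\ (1+C/z)D(1.2z)+C/z\}\qquad(z\ge1),$$
and that $D(z)\le C$ for $z\ge\max(1,\log^2N^*)$. Iterating gives $D(1)\lesssim1$, uniformly in $N^*$. This proves (10).

The left side in the lemma equals $|E\delta(x-\xi)|$, where $\xi$ is centered normal with variance $v-b_1N/2\asymp n$. By Lemma 6 it is $\lesssim n^{-\alpha}N/n$, which suffices for $|x|\le\sqrt n$.

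Now let $z=|x|/\sqrt n\ge1$. Use (10) on the event $|x-\xi|\ge|x|/2$. On its complement use $\int|\delta|\lesssim n^{1/2-\alpha}$ and the bound $Cn^{-1/2}e^{-cz^2}$ for the density of $\xi$. This gives
$$|E\delta(x-\xi)|\lesssim n^{-\alpha}\big((N/n)z^{-p}+e^{-cz^2}\big).$$
Combine the two bounds using $\min(N/n,e^{-cz^2})\le(N/n)^{1/2}e^{-cz^2/2}$. ∎

## 4. Proof of Theorem 3

Let $F_k$ and $\Gamma_k$ be the distribution functions of $S_k$ and $G(S_k)$. Put
$$M_k=\sup_x\,k^\alpha(1+|x|/\sqrt k)^p\,|F_k(x)-\Gamma_k(x)|,\qquad M=1+\max_{k\le n^*}M_k .$$
By (6) and Markov's inequality, $M_k\lesssim k^\alpha$, so $M$ is finite. We must show that $M\lesssim1$.

Fix $n$ with $4n_0\le n\le n^*$, and define
$$\omega(y)=\min\big(1+|y|/\sqrt n,\ \log^2n\big)^p,\qquad\lambda=\lambda(x)=n^{-\alpha}/\omega(x).$$
Then $\omega(y+y')\le\omega(y)\omega(y')$. For each fixed $q<\infty$,
$$\|\omega(U)\|_q\le C_q\quad\text{whenever $U$ has size $n$.}\tag{11}$$
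Indeed, $\omega(U')\le(1+|U'|/\sqrt n)^p$. Moreover $\omega(U'')\le2^p$ outside an event of probability $O(n^{-\alpha})$, and $\omega\le\log^{2p}n$ everywhere.

For $n/4\le k\le n$ we have $v_k\asymp n$, and therefore
$$|F_k-\Gamma_k|(x+y)\lesssim M\lambda\,\omega(y),\qquad|\Gamma_k^{(j)}(x+y)|\lesssim\lambda\,n^{\alpha-j/2}\omega(y)\quad(j=1,2).\tag{12}$$
It follows that for $w\ge0$,
$$P(|S_k+y-x|\le w)\lesssim\lambda\,(wn^{\alpha-1/2}+M)\,\omega(y)\,\omega(w).\tag{13}$$

### Decoupling the last block

**Proposition 8.** Let $n/2\le t\le n$, and let $\ell\in\mathbb D$ with $\ell\le n/16$. Let $h(y)=\Phi((x-y)/\sqrt u)$ with $u\asymp\ell$. Then
$$|Eh(S_t)-Eh(S_{t-\ell}+T_{(t-\ell,t]})|\lesssim\lambda\big(M\ell^{-\eta}+(\ell/n)^\eta+\gamma_\ell\big).$$

*Proof.* By a smooth partition of unity, $h'$ is a sum over $j\in\mathbb Z$ of functions supported within distance $\sqrt\ell$ of $x+j\sqrt\ell$, with derivatives $O(e^{-cj^2}/\ell)$. Also $\lambda(x+j\sqrt\ell)\le(1+|j|)^p\lambda(x)$. So it suffices to prove the bound, for every $x$, when
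$$\operatorname{supp}h'\subset[x-\sqrt\ell,x+\sqrt\ell],\qquad|h''|\le1/\ell .$$
In that case $|h'|\le\ell^{-1/2}$, and the oscillation of $h$ is at most 2.

*Notation.* For $m\in\mathbb D$ let $J_m=(t-m,t]$, and abbreviate $E_{J_m},T_{J_m},R_{J_m}$ to $E_m,T_m,R_m$. Let $m_*$ be the largest element of $\mathbb D$ not exceeding $n/4$, so that $m_*>2\ell$. For $m\le m_*$,
$$S_t=S_{t-m}+T_m+R_m .$$
The sum $S_{t-m}$ is independent of $\mathcal F_{J_m}$. So (13) applies to it conditionally, with any $\mathcal F_{J_m}$-measurable $y$ and $w$.

For dyadic $m'>m$ put $R_{m,m'}=(E_{m'}-E_{m'/2})S_{J_m}$. By martingale convergence, $R_m=\sum_{m'>m}R_{m,m'}$ almost surely. The levels of $S_{J_m}$ below $m'$ are $\mathcal F_{J_{m'}}$-measurable, so (2) gives
$$\|(1-E_{m'})S_{J_m}\|_r\le2\sqrt m\,(m')^{-\alpha}\gamma_{m'}.\tag{14}$$
Use (5) when $m'=2m$, and (14) at the scale $m'/2$ otherwise. This gives
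$$\|R_{m,m'}\|_r\lesssim\sqrt m\,(m')^{-\alpha},\quad\text{with an additional factor $\gamma_{m'}$ if $m'\ge4m$.}\tag{15}$$

*Bad scales.* Put $r_1=(1+r)/2$, and choose $\tau>0$ with $r(\alpha-\tau)>r_1(\alpha+\tau)$. Call the scale $m'$ *bad* on the event
$$B_{m'}=\bigcup_{m\in\mathbb D,\ m<m'}\big\{|R_{m,m'}|>\sqrt m\,(m')^{-\tau}\big\}\in\mathcal F_{J_{m'}}.$$
By (15) and Markov's inequality, $P(B_m)\lesssim m^{-r(\alpha-\tau)}\log(2m)$. Hence
$$P(B_m)^{1/r_1}\lesssim m^{-\alpha-\tau}.\tag{16}$$
If no scale above $m$ is bad, summing a geometric series gives
$$|R_{m_1}-E_mR_{m_1}|\lesssim\sqrt{m_1}\,m^{-\tau}\quad(m_1\le m),\qquad\text{and in particular }|R_m|\lesssim m^{1/2-\tau}.\tag{17}$$

Put $\rho=R_{\ell,2\ell}$ and $W=S_t-R_{2\ell}=S_{t-2\ell}+T_{2\ell}$. Define $\Xi$ by
$$h(S_t)-h(S_t-R_\ell)=h(W)-h(W-\rho)+\Xi .$$
Then $|\Xi|\le4$, and $\Xi=0$ unless
$$|S_t-x|\le\sqrt\ell+|R_\ell|+|R_{2\ell}|+|\rho|.\tag{18}$$

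*Step 1: the main term.* Let $H(y)=Eh(S_{t-2\ell}+y)$, $H_0(y)=Eh(G(S_{t-2\ell})+y)$ and $H_1=H-H_0$. Integration by parts and (12) give
$$|H_1'(y)|\lesssim M\lambda\ell^{-1/2}\omega(y),\qquad|H_0'(y)-H_0'(0)|\lesssim\lambda n^{\alpha-1/2}\omega(y)\min(1,|y|/\sqrt n).$$
Let $V=|T_{2\ell}|+|\rho|$, which has size $\ell$. By independence and $E\rho=0$,
$$\begin{aligned}|E[h(W)-h(W-\rho)]|&=|E[H(T_{2\ell})-H(T_{2\ell}-\rho)-\rho H_0'(0)]|\\&\lesssim\lambda\,E\Big[|\rho|\,\omega(V)\Big(M\ell^{-1/2}+n^{\alpha-1/2}\min(1,V/\sqrt n)\Big)\Big].\end{aligned}$$
We have $\|\rho\|_r\lesssim\ell^{1/2-\alpha}$ and $\|\min(1,V/\sqrt n)\|_{2r'}\lesssim(\ell/n)^{1/(4r')}$. By (11) and Hölder's inequality with exponents $r,2r',2r'$, the last expression is $\lesssim\lambda(M\ell^{-\alpha}+(\ell/n)^\eta)$.

*Step 2: $\Xi$ when some scale above $\ell$ is bad.* By (16), the probability that some scale above $m_*$ is bad is $\lesssim n^{-\alpha-\tau}\lesssim\lambda\ell^{-\eta}$.

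Otherwise let $m\in[2\ell,m_*]$ be the largest bad scale. By (17) and (18), $\Xi\ne0$ implies
$$|S_{t-m}+T_m-x|\le w_m:=C\sqrt m+|E_mR_\ell|+|E_mR_{2\ell}|+|\rho| .$$
The variables $T_m$ and $w_m$ are $\mathcal F_{J_m}$-measurable and have size $n$. By (5), $w_mn^{\alpha-1/2}\le Cm^\alpha+Z_m$ with $\|Z_m\|_r\lesssim1$. By (13), (11) and (16), the contribution of this $m$ to $E|\Xi|$ is
$$\begin{aligned}&\lesssim\lambda\,E\big[1_{B_m}(m^\alpha+M+Z_m)\,\omega(T_m)\,\omega(w_m)\big]\\&\lesssim\lambda\big((m^\alpha+M)P(B_m)^{1/r_1}+P(B_m)^{1/(2r')}\big)\lesssim\lambda Mm^{-\eta}.\end{aligned}$$
The sum over dyadic $m\ge2\ell$ is $\lesssim\lambda M\ell^{-\eta}$.

*Step 3: $\Xi$ when no scale above $\ell$ is bad.* Call this event $\Omega_0$. On it, $R_\ell$, $R_{2\ell}$ and $\rho$ are $O(\ell^{1/2-\tau})$. Let $\Omega_1=\Omega_0\cap\{|S_t-x|\le C\sqrt\ell\}$. By (18) and the bounds on $h'$ and $h''$,
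$$|\Xi|1_{\Omega_0}\lesssim\big(\ell^{-1/2-\tau}|\rho|+\ell^{-1/2}|R_\ell-\rho|\big)1_{\Omega_1}.\tag{19}$$

Let $2\ell\le m\le m_*$. On $\Omega_1$, (17) gives $|S_{t-m}+T_m-x|\lesssim\sqrt\ell+m^{1/2-\tau}$. By (13), (11) and $n^{\alpha-1/2}\le m^{\alpha-1/2}$,
$$E|R_{\ell,m}|1_{\Omega_1}\lesssim\lambda\,\|R_{\ell,m}\|_r\,m^\alpha\big((\ell/m)^{1/2}+m^{-\tau}+Mm^{-\alpha}\big).\tag{20}$$
With $m=2\ell$, this and (15) bound the expectation of the first term in (19) by $C\lambda M\ell^{-\tau}$.

For the second term, write
$$R_\ell-\rho=\sum_{4\ell\le m\le m_*}R_{\ell,m}+(1-E_{m_*})S_{J_\ell}.$$
For $m\ge\ell$ we have $\gamma_m\le\min\{A,(m/\ell)^{\alpha/6}\gamma_\ell\}$. So by (15) and (20), the sum contributes
$$\lesssim\lambda\sum_{m\ge4\ell}\gamma_m\big((\ell/m)^{1/2}+Mm^{-\eta}\big)\lesssim\lambda(\gamma_\ell+M\ell^{-\eta}).$$
By (14) and Hölder's inequality, the remaining term contributes
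$$\lesssim n^{-\alpha}P(\Omega_1)^{1/r'}\lesssim n^{-\alpha}\big((\ell/n)^{1/2}e^{-cx^2/n}+Mn^{-\alpha}\big)^{1/r'}\lesssim\lambda\big((\ell/n)^\eta+M\ell^{-\eta}\big).$$
The last step uses $M\ge1$ and $\omega\le\log^{2p}n$. ∎

### The Lindeberg scheme

Let $\ell_0\in\mathbb D$ be large; it will be fixed at the end. The implied constants below do not depend on $\ell_0$. We require $\ell_0\ge\max(n_0,2)$, and $ET_I^2\ge\kappa|I|/2$ for all $I\subset(0,n^*]$ with $|I|\ge\ell_0$. This is possible by (9). Assume $n\ge16\ell_0^2$.

Put $\ell_i=2^i\ell_0$, and let $K$ be the first index with $\ell_K>n/16$. Define
$$t_i=n-\ell_i+\ell_0,\qquad I_i=(t_{i+1},t_i],\qquad u_i=\ell_0+\sum_{j<i}ET_{I_j}^2,\qquad h_i(y)=\Phi\Big(\frac{x-y}{\sqrt{u_i}}\Big).$$
Then $t_0=n$, $t_K\ge7n/8$, $|I_i|=\ell_i$ and $u_i\asymp\ell_i$. We claim that for $i<K$,
$$|Eh_i(S_{t_i})-Eh_{i+1}(S_{t_{i+1}})|\lesssim\lambda\big(M\ell_i^{-\eta}+(\ell_i/n)^\eta+\gamma_{\ell_i}\big).\tag{21}$$

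Write $\ell=\ell_i$, $T=T_{I_i}$ and $H(y)=Eh_i(S_{t_{i+1}}+y)$. Proposition 8 compares $Eh_i(S_{t_i})$ with $EH(T)$. Moreover $EH(G(T))=Eh_{i+1}(S_{t_{i+1}})$. So it remains to bound $EH(T)-EH(G(T))$.

Split $H=H_0+H_1$, where $H_0(y)=\Phi\big((x-y)/\sqrt{u_i+v_{t_{i+1}}}\big)$. By Lemma 7, $H_0$ contributes $\lesssim\lambda(\ell/n)^{1/2}$. Integration by parts and (12) give
$$|H_1^{(j)}(y)|\lesssim M\lambda\,\ell^{-j/2}\omega(y)\qquad(0\le j\le3).$$

If $\ell\ge\sqrt n$, Lemma 6 bounds the contribution of $H_1$ by $CM\lambda\ell^{-\alpha}\log^{2p}n\lesssim M\lambda\ell^{-\eta}$.

If $\ell<\sqrt n$, take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. By Lemma 6, $H_1(y)\chi(y/\sqrt n)$ contributes $\lesssim M\lambda\ell^{-\alpha}$. For $U=T$ and for $U=G(T)$, the rest of $H_1(U)$ has absolute expectation
$$\lesssim M\lambda\,\|\omega(U)\|_2\,P(|U|>\sqrt n)^{1/2}\lesssim M\lambda(\ell/n)^{1/2}\le M\lambda\ell^{-1/2}.$$
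This proves (21).

Since $u_K\asymp n$, Lemma 7 gives
$$Eh_K(S_{t_K})=\Phi\big(x/\sqrt{u_K+v_{t_K}}\big)+O(\lambda).$$
Apply (9) to the pairs $I_i,(t_i,n]$ for $i<K$, and to the pair $(0,t_K],(t_K,n]$. This gives
$$|u_K+v_{t_K}-(v_n+\ell_0)|\lesssim n^{1-\alpha}+\sum_{i<K}\ell_i^{1-\alpha}\lesssim n^{1-\alpha}.$$
Let $D=F_n-\Gamma_n$, and let $\xi$ be centered normal with variance $\ell_0$. Summing (21) and using (3), we obtain for all $x$
$$|ED(x-\xi)|\lesssim\lambda(x)\,(1+M\ell_0^{-\eta}).\tag{22}$$

### Removing the smoothing

Since $\ell_0\le\sqrt n$, we have $\lambda(x\pm\ell_0)\asymp\lambda(x)$. On the event $|\xi|\le\ell_0$, the monotonicity of $F_n$ and (12) give
$$D(x+\ell_0-\xi)\ge D(x)-C\ell_0\lambda .$$
The complementary event has probability at most $1/\ell_0\le1/2$. By (12) and (11), it contributes $O(M\lambda\ell_0^{-1/2})$ to $ED(x+\ell_0-\xi)$.

Thus (22) at $x+\ell_0$ bounds $D(x)$ from above. In the same way, (22) at $x-\ell_0$ bounds it from below. We get
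$$|D(x)|\lesssim\lambda(x)\,(\ell_0+M\ell_0^{-\eta}).$$
If $1+|x|/\sqrt n\le\log^2n$, then $\lambda(x)=n^{-\alpha}(1+|x|/\sqrt n)^{-p}$. For larger $|x|$, (6) directly gives $|D(x)|\lesssim n^{-\alpha}(1+|x|/\sqrt n)^{-p}$. Hence
$$M_n\le C(\ell_0+M\ell_0^{-\eta}).$$
This also holds for $n<16\ell_0^2$, because then $M_n\lesssim n^\alpha\lesssim\ell_0$. Therefore $M\le C\ell_0+C\ell_0^{-\eta}M$. Choose $\ell_0$ with $C\ell_0^{-\eta}\le1/2$. Then $M\lesssim1$, and Theorem 3 follows since $v_n\asymp n$. ∎

## 5. Proof of Theorem 1

Constants may now depend on the process. For bounded $n$, (1) follows from Markov's inequality, so we assume that $n$ is large. In both cases we will show that $ES_n^2=s^2n+O(n^{1-\alpha})$. By (3), the two normalisations are then interchangeable.

### Case (b)

We may assume $r\le2$. Put $Y_{1,k}=E_{\{k\}}X_k$ and
$$Y_{m,k}=(E_{(k-m,k]}-E_{(k-m/2,k]})X_k\qquad(m\ge2).$$
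Then $X_k=\sum_mY_{m,k}$. Jensen's inequality gives $\|X_k-E_{(k-l,k]}X_k\|_q\le\vartheta_l^*(q)$, so $\|Y_{m,k}\|_q\le2\vartheta^*_l(q)$ for every $l\le m/2$. For $m\ge2$ and $|I|\le m$, the triangle inequality and averaging over $l$ give
$$\|S_I^m\|_q\lesssim|I|^{1/2}m^{-1/2}\sum_{m/4<l\le m/2}\vartheta_l^*(q).$$
By (b), the array is admissible.

By (9) and stationarity, $|v_{a+b}-v_a-v_b|\lesssim(a+b)^{1-\alpha}$. Repeatedly bisecting a row of $k$ blocks of length $n$ gives $|v_{kn}-kv_n|\lesssim kn^{1-\alpha}$. Exchanging the roles of $k$ and $n$, we obtain
$$|v_n/n-v_k/k|\lesssim n^{-\alpha}+k^{-\alpha}.$$
So $s^2$ exists and $v_n=s^2n+O(n^{1-\alpha})$. If $s>0$, Theorem 3 applies and gives (1).

### Case (a)

We compare $S_n$ with four sums to which Theorem 3 applies. We use Burkholder's inequality in the form $\|\sum d_i\|_q\le C_q(\sum\|d_i\|_q^2)^{1/2}$, for martingale differences and $q\ge2$.

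*Variance.* The projection $(E_{(-\infty,i]}-E_{(-\infty,i)})X_k$ has $L^2$ norm at most $\vartheta'_{|k-i|}(2)$. Hence
$$|EX_0X_k|\le\sum_i\vartheta'_{|i|}(2)\,\vartheta'_{|k-i|}(2).$$
By (a), $\sum_k|k|^\alpha|EX_0X_k|<\infty$, and so $ES_n^2=s^2n+O(n^{1-\alpha})$.

*Levels.* Let $X_k^{[l]}=E_{(k-l,k+l)}X_k$. Put $Z_{1,k}=X_k^{[1]}$, and $Z_{m,k}=X_k^{[m]}-X_k^{[m/2]}$ for dyadic $m\ge2$. Then $X_k=\sum_mZ_{m,k}$.

Pass from $X_k^{[l]}$ to $X_k^{[l+1]}$ by revealing first $\varepsilon_{k+l}$ and then $\varepsilon_{k-l}$. The first increments are martingale differences in increasing $k$, and the second in decreasing $k$. Each has $L^q$ norm at most $\vartheta'_l(q)$. So for $m\ge2$, $q\in\{2,p\}$ and every interval $I$,
$$\Big\|\sum_{k\in I}Z_{m,k}\Big\|_q\lesssim|I|^{1/2}\sum_{m/2\le l<m}\vartheta'_l(q).$$
The $Z_{1,k}$ are independent. By (a), the interval sums of $Z_{m,k}$ therefore satisfy the bounds (2), with $r=2$ and summable $c_m$, for intervals of every length.

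*The interior sum.* Let $W$ be the sum of those $Z_{m,k}$ whose window $(k-m,k+m)$ lies in $[1,n]$. Write
$$S_n=W+Q_1+Q_2,$$
where $Q_1$ and $Q_2$ collect the omitted terms with $k\le n/2$ and with $k>n/2$. At level $m$, each $Q_j$ is a sum over an interval of length at most $m\wedge n$. Hence
$$\|Q_j\|_2\lesssim n^{1/2-\alpha},\qquad\|Q_j\|_p\lesssim n^{1/2-\alpha/p}.\tag{23}$$
For fixed $k$, the omitted terms add up to $X_k-E_BX_k$ for some interval $B$. So for $i>3n/4$ we have $\|Q_1-Q_1^{(i)}\|_q\le2\sum_{l>n/4}\vartheta_l'(q)$. This gives
$$\|Q_1-Q_1^{(i)}\|_2\lesssim n^{-\alpha},\qquad\|Q_1-Q_1^{(i)}\|_p\lesssim n^{-\alpha/p}.\tag{24}$$

Put $Y_{2m,\,k+m-1}=Z_{m,k}$ for the terms of $W$, and set all other entries to zero. This array is admissible, uniformly in $n$, and its sum over $(0,n]$ is $W$.

For $I\subset(0,n]$, compare its sum over $I$ with $\sum_{k\in I}X_k$. For each $m$, the two differ by sums of $Z_{m,k}$ over at most three intervals of length at most $m\wedge|I|$. So the total difference is $O(|I|^{1/2-\alpha})$ in $L^2$. The variance hypothesis of Theorem 3 therefore holds, uniformly in $n$.

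*Adding one more level.* Let $L=2|Q_1|$. Regard all innovations outside $[1,n]$ as a single innovation at time 0. This does not affect the array just defined. Let $L_k$ be the conditional expectation of $L$ given the innovations at times $0,\dots,k$, so that $L_n=L$.

Put $n'=\lfloor3n/4\rfloor$. At the unused level $m\in\mathbb D\cap(2n,4n]$, set
$$Y_{m,k}=\pm\Big(L_k-L_{k-1}+\frac{L_{n'}-EL}{n-n'}\Big)\qquad(n'<k\le n),$$
with the same sign for all $k$. These entries are centered and $\mathcal F_{(k-m,k]}$-measurable, and they add up to $\pm(L-EL)$.

We have $\|L_k-L_{k-1}\|_q\le2\|Q_1-Q_1^{(k)}\|_q$. By (23), (24) and Burkholder's inequality, the interval sums of this level are $O(n^{-\alpha}|I|^{1/2})$ in $L^2$ and $O(n^{-\alpha/p}|I|^{1/2})$ in $L^p$. So the enlarged array is admissible, uniformly in $n$. For large $n$ it still satisfies the variance hypothesis.

Theorem 3 thus applies to $W\pm(L-EL)$. By (23), these variables have variance $s^2n+O(n^{1-\alpha})$, and $EL\lesssim n^{1/2-\alpha}$. Put $W_j^\pm=W\pm2|Q_j|$. Using (3), we obtain for $j=1$
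$$|P(W_j^\pm\le xs\sqrt n)-\Phi(x)|\lesssim n^{-\alpha}(1+|x|)^{-p}.\tag{25}$$
Reversing time leaves $W$ and condition (a) unchanged, so the same argument gives (25) for $j=2$.

Since $W_1^-\le W\le W_1^+$, the bound (25) also holds for $W$. Finally, both $S_n$ and $W$ lie in $[W_j^-,W_j^+]$ for the $j$ with the larger $|Q_j|$. Hence, for every $y$,
$$|P(S_n\le y)-P(W\le y)|\le\sum_{j=1}^2\big(P(W_j^-\le y)-P(W_j^+\le y)\big).$$
Together with (25), this proves (1). ∎

## 6. Proof of Theorem 2

**(i)** Choose $\max(a,0)<d<\alpha$, and let $X_k=\sum_{l\ge1}l^{-1-d}\varepsilon_{k-l}$ with standard normal $\varepsilon_i$. Then $\vartheta'_l(q)\asymp l^{-1-d}$ and $\vartheta^*_l(q)\asymp l^{-1/2-d}$. Since $EX_0X_k\ge(k+1)^{-1-d}$ for $k\ge0$, we have $s^2-ES_n^2/n\gtrsim n^{-d}$. As $S_n$ is normal, $\Delta_n\gtrsim n^{-d}$.

**(ii)** *Construction.* Choose $\max(b,0)<d<\alpha/p$ and a large constant $D\ge1$. Let $g_{m,k}$, for $m\in\mathbb D$ and $k\in\mathbb Z$, be independent standard normal variables, and let $\varepsilon_k=(g_{m,k})_m$. For dyadic $m\ge2$ put $\mu=\mu_m=\sqrt{D\log m}$ and
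$$U_{m,k}=m^{-1/2}\sum_{i=0}^{m-1}g_{m,k-i},\qquad V_{m,k}=m^{-1/2-d}\exp\big(\mu U_{m,k}-p\mu^2/2\big).$$
Define
$$X_k=g_{1,k}+\sum_{m\in\mathbb D,\ m\ge2}(V_{m,k}-EV_{m,k}).$$

*Dependence coefficients.* We have $\|V_{m,k}\|_q=m^{-1/2-d-(p-q)D/2}$, so $X_0\in L^p$. Resampling one of the $m$ Gaussians in $V_{m,k}$ changes it by $\asymp\mu m^{-1/2}\|V_{m,k}\|_q$ in $L^q$. Only the levels $m>l$ depend on lag $l$. Thus, for $q\in\{2,p\}$,
$$\vartheta^*_l(q)\lesssim l^{-1/2-d-(p-q)D/2},\qquad\vartheta'_l(q)\asymp l^{-1-d-(p-q)D/2}\sqrt{\log(2l)}.\tag{26}$$
The lower bound follows from Jensen's inequality, keeping only the level $m\in(l,2l]$. For large $D$, (26) gives all the stated dependence bounds.

For any finite set $K$,
$$\operatorname{Var}\Big(\sum_{k\in K}V_{m,k}\Big)\le2m|K|\,\|V_{m,0}\|_2^2\le2|K|m^{-2d}.$$
The levels are independent, so $n\le ES_n^2\le Cn$ and $1\le s^2<\infty$.

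*A rare large block.* Fix a large $m$, and put $\ell=\lfloor m/\mu^2\rfloor$ and $J_i=(2mi,2mi+\ell]$. The average of $U_{m,k}$ over $k\in J_i$ is centered normal, with variance in $[1-\mu^{-2},1]$. Let $A_i$ be the event that this average exceeds $p\mu$.

The event $A_i$ depends only on the $g_{m,k}$ with $k\in(2mi-m,2mi+m]$, so these events are independent. Their common probability is
$$\pi_m\asymp\mu^{-1}e^{-p^2\mu^2/2}=m^{-p^2D/2+o(1)}.$$
On $A_i$, Jensen's inequality gives
$$\sum_{k\in J_i}V_{m,k}\ge H:=\ell\,m^{-1/2-d}e^{p\mu^2/2}=m^{1/2-d+pD/2+o(1)}.$$
In particular, $\pi_mH^p=m^{p/2-pd+o(1)}$.

Let $4m\le n\le(H/\log m)^2$, and put $N=\lfloor n/(2m)\rfloor$. For $0\le i<N$, remove from $S_n$ the centered level-$m$ terms with $k\in(2mi-m,2mi+2m]$. On $A_i$, the removed terms add up to at least $H-3m\,EV_{m,0}\ge3H/4$. The remainder is centered and independent of $A_i$, and has variance $O(n)=o(H^2)$. By Chebyshev's inequality, for large $m$,
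$$P(A_i\cap\{S_n>H/2\})\ge\tfrac34\pi_m .$$
Since $p>2$, we have $N\pi_m\le H^2\pi_m/m\to0$. Bonferroni's inequality now gives
$$P(S_n>H/2)\ge\tfrac34N\pi_m-\tfrac12(N\pi_m)^2\ge nH^{-p}\,m^{p/2-1-pd+o(1)}.\tag{27}$$
Under either normalisation, the corresponding normal tail is at most $e^{-cH^2/n}\le e^{-c\log^2m}$. This is smaller than every power of $m$, so (27) is also a lower bound for the approximation error at $H/2$.

*Conclusion.* Take $n=4m$. The error is at least $H^{-p}m^{p/2-pd+o(1)}$, whereas (1) would bound it by $CH^{-p}m^{p/2-\alpha}$. Since $pd<\alpha$, (1) fails.

If $p\le3$, take $n=\lfloor(H/\log m)^2\rfloor$ instead. Then $p/2-1=\alpha$, and (27) gives
$$n^\alpha\Delta_n\ge m^{\alpha-pd+o(1)}\to\infty .\qquad∎$$

**Remark.** Take $\alpha/p<d<1/2$ and $D$ large in the same construction. By (26), the process satisfies both (a) and (b), while $\sum l^{1/2}\vartheta'_l(p)=\infty$. So Theorem 1 strictly extends the bounds quoted from [J23, J26, JW].
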